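# Optimal Online Scheduling of Packets with Deadlines under Conflict Graph Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real-time packet has value only if it is delivered by its deadline. We consider online scheduling of such packets on wireless links whose interference is described by a conflict graph. The Max-Weight policy earns at least half of the offline optimum on every graph, and the best known improvement for general graphs vanishes as the network grows. We prove that $1/2$ is the optimal competitive ratio on general graphs. This holds for randomized policies with unlimited computation, even with unit weights, reliable links, and deadlines announced on arrival. In contrast, on graphs of interference degree $\beta$ we achieve the ratio $1/2+e^{-O(\beta\log 2\beta)}$, whatever the size of the network. This covers primary interference, input-queued switches, and unit disk conflict graphs. With ON/OFF channels, the exponent is optimal up to the logarithm. We also achieve $1/2+1/(64D)$ on every graph when packets live for at most $D$ slots.

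## I. Introduction

Industrial control, vehicular safety messaging, and interactive video all generate packets that must be delivered within a fixed time. When these packets share a wireless medium, only non-interfering links can transmit together. The scheduler must choose which packets to serve before it knows which others will arrive.

A natural rule is Max-Weight, which transmits a heaviest non-interfering set of waiting packets in each slot. Without deadlines, and with queue lengths as weights, this rule is throughput optimal [1]. With deadlines, it guarantees only half of what a scheduler that knows the future can deliver.

Tsanikidis and Ghaderi [2], [3] showed that randomization helps. Their policies guarantee a fraction $1-1/e$ of the real-time capacity region when all links interfere. On a conflict graph with $I$ maximal independent sets, they guarantee $I/(2I-1)$. Since $I$ is typically exponential in the number of links, the latter bound tends rapidly to $1/2$. To our knowledge, it has been open whether some constant above $1/2$ can be guaranteed on all conflict graphs. The question has been open even for primary interference, where each schedule is a matching.

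We answer both questions for the competitive ratio. For general conflict graphs the answer is negative: no online policy guarantees $1/2+\varepsilon$. The proof builds traffic on many time scales, in which short-lived packets act as fading channels for long-lived ones.

For primary interference the answer is positive, as it is for every class of graphs with bounded interference degree. Our policy draws two schedules independently from a computed distribution, and uses the second to fill space that the first would waste. Its gain over $1/2$ is very small, and it decays exponentially with the interference degree. We show that exponential decay cannot be avoided when channels may be ON or OFF.

Finally, we transfer these results to long-run delivery rates. In the worst case, knowing the future enlarges the supportable rate region by a factor of exactly two.

### A. Literature Survey

Delivery requirements for wireless traffic with deadlines were introduced in [4], for traffic that is synchronized in frames. For i.i.d. traffic without frames, the largest-deficit-first policy was shown in [5] to have efficiency ratio at least $1/(1+\beta)$, where $\beta$ is the interference degree. The closest works to ours are [2], [3]. Multi-hop networks are treated in [6].

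For a single link, the greedy rule is $1/2$-competitive [7], a randomized rule achieves $1-1/e$ [8], and the optimal deterministic ratio is $(\sqrt5-1)/2$ [9]. Our first theorem shows that no constant gain of this kind extends to general interference.

Greedy is known to be optimal for online welfare maximization with coverage valuations, unless $\mathrm{NP}=\mathrm{RP}$ [10]. That proof, like the triangular instance for online matching [11], withdraws options at random, and we use this idea too. In our problem the graph is fixed and the deadlines are known, so the withdrawals have to be created by new traffic. Our bound needs no complexity assumption.

Our policies draw on several known ideas. Discounting a weight by its selection probability appears in [2], [3]. Prices that depend on past service are standard in online allocation [12], and building a distribution in small greedy steps is the method of [13]. Improving on independent sampling in order to pass $1/2$ is the idea behind online correlated selection [14]. That technique selects one element per round, whereas we must select independent sets of unbounded size.

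### B. Organization

Section II gives the model. Section III treats general conflict graphs, and Section IV treats bounded lifetimes and bounded interference degree. Long-run rates are discussed in Section V, and Section VI concludes. The longer proofs are in the Appendix.

## II. System Model

The links are the vertices of a finite *conflict graph* $G$, in which adjacent links interfere. Time consists of slots $1,\dots,T$. A packet $e$ has a link, a weight $w_e\ge0$, an arrival slot, and a deadline. It is *live* from its arrival through its deadline, and the number of these slots is its *lifetime*. We write $w(S)=\sum_{e\in S}w_e$ and $[n]=\{1,\dots,n\}$.

Each link is ON or OFF in each slot. An *instance* consists of the packets and the channel states. It is *static* if all links are always ON. Let $A_t$ be the set of live packets whose links are ON in slot $t$, including packets that have already been delivered.

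Two distinct packets *conflict* if their links are equal or adjacent. A set of packets is *feasible* if no two of them conflict. In slot $t$ the scheduler transmits a feasible subset of $A_t$. It earns $w_e$ the first time that $e$ is transmitted.

The *interference degree* of $G$ is the largest size of an independent set contained in the closed neighborhood of a link. If it is at most $\beta$, then a packet conflicts with at most $\beta$ members of any feasible set. We may take $\beta=2$ for primary interference and input-queued switches, and $\beta=5$ for unit disk conflict graphs.

### A. Scheduling Policies

An *online policy* knows $G$. In slot $t$ it sees the channel states up to $t$ and all packets that have arrived, with their weights and deadlines. It may randomize. Let $\mathrm{ALG}$ be the weight it earns, and let $\mathrm{OPT}$ be the largest weight earned by any schedule.

**Definition 1.** A policy is *$\gamma$-competitive* on $G$ if $\mathbb E[\mathrm{ALG}]\ge\gamma\,\mathrm{OPT}$ for every instance fixed in advance.

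Max-Weight is $1/2$-competitive. Indeed, consider the packets that an optimal schedule delivers in slot $t$ and that Max-Weight never delivers. They weigh at most what Max-Weight earns in that slot, so $\mathrm{OPT}\le2\,\mathrm{ALG}$.

To rule out ratios above $\gamma$, it suffices to give a random instance on which every online policy has $\mathbb E[\mathrm{ALG}]\le\gamma\,\mathbb E[\mathrm{OPT}]$, with $\mathbb E[\mathrm{OPT}]>0$.

## III. Scheduling on General Conflict Graphs

We first show that the guarantee of Max-Weight is the best possible.

> **Theorem 1.** For every $\varepsilon>0$ there is a conflict graph, and a random static instance on it with unit weights, such that every online policy satisfies
> $$\mathbb E[\mathrm{ALG}]\le(1/2+\varepsilon)\,\mathbb E[\mathrm{OPT}].$$

We begin with a game in which the available vertices change from round to round. We then simulate many copies of the game by a static instance.

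### A. A Game with Changing Availability

Fix an integer $K\ge2$. Let $m=K^2$, let $q\ge12m^2K^2$ be a prime, and let $R=mq$.

The game is specified by a graph $H$, an integer $\tau$, and a random sequence of vertex sets $Z_1,\dots,Z_R$. In round $r$ the set $Z_r$ is revealed, and the player picks $\tau$ independent sets of $H$ contained in $Z_r$. The score is the size of the union of all the picks.

> **Lemma 1.** For every $\tau\ge1$ there is such a game, on a graph $H_\tau$ with $N=q^2K\tau$ vertices, with the following properties.
> 1. Every independent set has at most $q$ vertices.
> 2. A player who knows the sequence in advance can obtain expected score at least $(1-e^{-K})N$.
> 3. Every online player has expected score at most $(1/2+2/K)N$.

*Proof:* A vertex is offered up to $m$ times, and after each offer it is withdrawn with probability $1/K$. An informed player takes it just before it is withdrawn. For an online player, taking the vertex and losing it are almost equally likely to happen first. The construction and its analysis are in Appendix A. ∎

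The number of rounds does not depend on $\tau$. This allows us to nest the games.

### B. Simulating the Game with Reliable Links

*Proof of Theorem 1:* Let $L=K^2$ and $T=R^L$. For each *level* $j\in[L]$, let $H^j$ be the graph of Lemma 1 with $\tau=R^{j-1}$. At level $j$, divide the horizon into *epochs* of $R^j$ slots, and divide each epoch into $R$ rounds of $R^{j-1}$ slots. Give every epoch of every level an independent copy of the corresponding random sequence. Let $Z^j(t)$ be the set of the level-$j$ round that contains slot $t$.

The links are the triples $(j,v,a)$. Here $v$ is a vertex of $H^j$, and $a=(a_i)_{j<i\le L}$ lists one vertex subset $a_i$ of each higher graph $H^i$. Adjacency is defined as follows.

- Distinct links $(j,v,a)$ and $(j,v',a')$ are adjacent if $v$ and $v'$ are equal or adjacent in $H^j$.
- For $j<i$, the links $(j,v,a)$ and $(i,v',a')$ are adjacent if $v'\notin a_i$.

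This graph is finite and does not depend on the random sequences.

In the first slot $t$ of each level-$j$ epoch, one packet arrives on the link $\big(j,v,(Z^i(t))_{i>j}\big)$ for every vertex $v$ of $H^j$. Its deadline is the last slot of the epoch. Each level receives $N_0=q^2KR^{L-1}$ packets in total.

For $i>j$, the set $Z^i(t)$ is constant during a level-$j$ epoch. Hence the following holds in every slot $t$:

$(\ast)$ A live packet of level $i$ conflicts with a live packet of a lower level if and only if its vertex lies outside $Z^i(t)$.

Assign the $\tau$ picks of an informed player in each round to the $\tau$ slots of that round. By $(\ast)$, the picks of all levels can be transmitted together. Therefore
$$\mathbb E[\mathrm{OPT}]\ge(1-e^{-K})LN_0 .$$

Now consider an online policy. In each slot, set aside the transmitted packets of the lowest level used in that slot. There are at most $q$ of them per slot, and so at most $qT=KN_0$ in total. By $(\ast)$, the remaining transmissions of level $i$ in slot $t$ form an independent subset of $Z^i(t)$.

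Fix an epoch. Through its round $r$, the arrivals depend on that epoch's sequence only through $Z_1,\dots,Z_r$. The remaining transmissions of the epoch are thus the moves of an online player, whose private randomness includes the sequences of all other epochs. Lemma 1 gives
$$\mathbb E[\mathrm{ALG}]\le KN_0+\Big(\frac12+\frac2K\Big)LN_0=\Big(\frac12+\frac3K\Big)LN_0 .$$
Taking $K$ large proves the theorem. ∎

## IV. Scheduling with Bounded Lifetimes or Interference Degree

The instances of Theorem 1 have long lifetimes and large interference degree. We now show that both features are necessary. The policies in this section allow arbitrary weights and channel states.

### A. The Sampling Policy

Fix $\eta\in[0,1/2]$ and an integer $M\ge1$, and define
$$\kappa(u)=1+\eta(u-3/4),\qquad \phi(u)=u\,\kappa(u).$$
On $[0,1]$ we have $\kappa\ge1/2$, and $\phi$ is increasing. The policy maintains the probability $u_e(t)$ that packet $e$ has not been sampled before slot $t$, starting from $u_e(1)=1$.

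> **Sampling policy, slot $t$:**
> 1. For $j=1,\dots,M$, compute a feasible set $I_{t,j}\subseteq A_t$ of maximum total price, breaking ties by a fixed rule. A packet $e$ that belongs to $i$ of the sets $I_{t,1},\dots,I_{t,j-1}$ has price $w_e\,\phi\big(u_e(t)(1-i/M)\big)$.
> 2. Let $x_{e,t}$ be the fraction of the $M$ sets that contain $e$, and put $u_e(t+1)=u_e(t)(1-x_{e,t})$.
> 3. Draw $j$ uniformly from $[M]$, independently of the past, and transmit $S_t=I_{t,j}$.

The sets $I_{t,j}$ depend only on the instance. The samples $S_1,\dots,S_T$ are therefore independent. Write
$$u_e=u_e(T+1),\quad p_e=1-u_e,\quad \Delta_{e,t}=u_e(t)x_{e,t},\quad Q_e=\sum_t u_e(t)x_{e,t}^2 .$$
Then $\Delta_{e,t}$ is the probability that $e$ is first sampled in slot $t$, and $\sum_t\Delta_{e,t}=p_e$. Let $O$ be the set of packets delivered by a fixed optimal schedule, and put
$$P=\sum_e w_ep_e,\qquad P'=\sum_{e\notin O}w_ep_e,\qquad W=\sum_e w_ep_eu_e,\qquad Q=\sum_e w_eQ_e .$$
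The sampling policy earns $P$ in expectation, so $P\le\mathrm{OPT}$.

> **Lemma 2.** On every instance,
> $$2P\ \ge\ \Big(1+\frac\eta4-\frac1M\Big)\mathrm{OPT}-\frac{3\eta}2W+\frac{P'}2+\frac Q4. \tag{1}$$

*Proof:* See Appendix B. ∎

Short lifetimes force $Q$ to be large, which gives our first improvement.

> **Theorem 2.** Suppose that all lifetimes are at most $D$. On every conflict graph, the sampling policy with $\eta=0$ and $M=32D$ is $\big(\frac12+\frac1{64D}\big)$-competitive.

*Proof:* For each $e$, at most $D$ of the numbers $\Delta_{e,t}$ are nonzero. The Cauchy–Schwarz inequality gives
$$Q_e\ge\sum_t\Delta_{e,t}^2\ge p_e^2/D\ge(p_e-1/4)/D.$$
Applying this to the packets of $O$ yields $P'/2+Q/4\ge(P-\mathrm{OPT}/4)/(4D)$. Substitution in (1) gives
$$P\ge\frac{32D-3}{64D-8}\,\mathrm{OPT}\ge\Big(\frac12+\frac1{64D}\Big)\mathrm{OPT}.\qquad∎$$

### B. The Reuse Policy

When lifetimes are unbounded, $Q$ may be negligible. Taking $\eta>0$ in (1) then gains a multiple of $\mathrm{OPT}$ and loses a multiple of $W$. We recover this loss from the space in $S_t$ that is occupied by packets sampled earlier.

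Let the interference degree be at most the integer $\beta\ge1$, and set
$$\theta=\frac1{24\beta},\quad \rho=\frac1{1152\beta^2},\quad c=(14\beta)^{-3\beta-6},\quad \eta=\frac{4c}3,\quad M=\frac{12}c.$$
Let $V_t=\bigcup_{s<t}S_s$. Call $e$ *mature* at $t$ if the numbers $x_{e,s}$, $s<t$, sum to at least $\rho$ after the $\beta-1$ largest are removed. Maturity depends only on the instance, and a mature packet stays mature.

The first part of the next lemma shows that the mature packets obstructing a given packet have a fair chance of all being sampled already. The second part bounds the service given to immature packets.

> **Lemma 3.**
> 1. Suppose that $u_f(t)>0$. Let $\Gamma$ be a fixed set of at most $\beta$ packets that conflict with $f$ and are mature at $t$. Then
> $$\pi_t(f,\Gamma):=\Pr[\Gamma\subseteq V_t\mid f\notin V_t]\ge c.$$
> 2. Let $Y_e$ be the sum of $x_{e,t}$ over the slots at which $e$ is immature. Then
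> $$Y_e\le3\beta p_e\qquad\text{and}\qquad Y_e\le2\rho+4\beta^3Q_e/\rho^2 .$$

*Proof:* See Appendix C. ∎

> **Reuse policy, slot $t$:**
> 1. Compute $I_{t,1},\dots,I_{t,M}$ and update $u_e(t)$ as in the sampling policy. Draw two independent samples $S_t$ and $S_t'$ from these sets. Put $F_t=S_t\setminus V_t$ and $F_t'=S_t'\setminus\bigcup_{s<t}S'_s$.
> 2. For $f\in F_t'$, let $\Gamma_t(f)$ consist of the packets $e\in S_t$ that conflict with $f$ and have $w_e>\theta w_f$. Call $f$ *eligible* if $f\notin V_{t+1}$ and every packet of $\Gamma_t(f)$ is mature at $t$ and belongs to $V_t$.
> 3. Put each eligible $f$ in a set $B_t$ with probability $c/\pi_t(f,\Gamma_t(f))$, using fresh randomness.
> 4. Transmit $B_t$, together with the packets of $F_t$ that conflict with no packet of $B_t$.

Step 3 is well defined by Lemma 3. The transmitted set is feasible, because $B_t\subseteq S_t'$ and $F_t\subseteq S_t$.

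> **Theorem 3.** On every conflict graph of interference degree at most $\beta$, the reuse policy is $\gamma$-competitive with
> $$\gamma=\frac12+\frac1{24}(14\beta)^{-3\beta-6}.$$

*Proof:* Suppose that $e\in F_t$ conflicts with $f\in B_t$. Since $e\notin V_t$, it is not in $\Gamma_t(f)$, and so $w_e\le\theta w_f$. Step 4 therefore drops weight at most $\beta\theta\,w(B_t)$ from $F_t$. The sets $F_t$ are pairwise disjoint, and so are the sets $B_t$. Hence
$$\mathrm{ALG}\ge\sum_t w(F_t)-\beta\theta\sum_t w(B_t)+\sum_t w(B_t\setminus V_{T+1}). \tag{2}$$
The first sum has mean $P$.

Condition on $S_t$ and on the event $f\in F_t'$, which has probability $\Delta_{f,t}$. This does not change the law of $S_1,\dots,S_{t-1}$. If $f\notin S_t$ and all packets of $\Gamma=\Gamma_t(f)$ are mature, then $f$ enters $B_t$ with conditional probability
$$u_f(t)\cdot\pi_t(f,\Gamma)\cdot\frac c{\pi_t(f,\Gamma)}=c\,u_f(t).$$
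Otherwise this probability is zero. In particular, $\mathbb E\sum_t w(B_t)\le cP$.

Define $\Gamma_t(f)$ by the same rule for every packet $f$, and let $b_{f,t}$ be the probability that it contains an immature packet. The samples after slot $t$ are independent of $B_t$, so
$$\Pr[f\in B_t\setminus V_{T+1}]\ge c\,\Delta_{f,t}\,u_f(t)\,(1-x_{f,t}-b_{f,t})\prod_{s>t}(1-x_{f,s})\ge c\,\Delta_{f,t}(u_f-b_{f,t}). \tag{3}$$

By the union bound, $b_{f,t}$ is at most the sum of $x_{e,t}$ over the immature packets $e$ that conflict with $f$ and have $w_f<w_e/\theta$. For fixed $e$, the sum of $x_{f,t}$ over the packets $f$ that conflict with $e$ is at most $\beta$. We exchange the two sums and apply Lemma 3, using its second bound on $Y_e$ for $e\in O$ and its first bound for $e\notin O$:
$$\sum_{f,t}w_f\Delta_{f,t}b_{f,t}\le\frac\beta\theta\sum_e w_eY_e\le\frac\beta\theta\Big(2\rho\,\mathrm{OPT}+\frac{4\beta^3}{\rho^2}Q+3\beta P'\Big). \tag{4}$$
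From (2)–(4) and $P\le\mathrm{OPT}$ we obtain
$$2\,\mathbb E[\mathrm{ALG}]\ge2P+2cW-\Big(2c\beta\theta+\frac{4c\beta\rho}\theta\Big)\mathrm{OPT}-\frac{8c\beta^4}{\theta\rho^2}Q-\frac{6c\beta^2}\theta P'.$$

Our parameters satisfy $2c\beta\theta=4c\beta\rho/\theta=1/M=c/12$. Since $c\le(14\beta)^{-9}$, they also satisfy
$$\frac{8c\beta^4}{\theta\rho^2}=192\cdot1152^2\beta^9c\le\frac14,\qquad \frac{6c\beta^2}\theta=144\beta^3c\le\frac12 .$$
Now substitute (1). The terms in $W$ cancel, because $3\eta/2=2c$, and the coefficients of $Q$ and $P'$ are nonnegative. This leaves
$$2\,\mathbb E[\mathrm{ALG}]\ge\Big(1+\frac c3-\frac{3c}{12}\Big)\mathrm{OPT}=\Big(1+\frac c{12}\Big)\mathrm{OPT}.\qquad∎$$

The policy solves $M$ maximum weight independent set problems per slot, and $M$ depends only on $\beta$. Each $\pi_t(f,\Gamma)$ can be computed from the stored sets by inclusion–exclusion over the subsets of $\Gamma$. For primary interference the policy therefore runs in polynomial time. We have not optimized the constants, and the gain proved for $\beta=2$ is only about $2\times10^{-19}$. Its significance is that it does not depend on the network size, the weights, or the lifetimes.

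### C. Dependence on the Interference Degree

We next show that the gain must decay exponentially in $\beta$.

> **Theorem 4.** For every integer $\beta\ge250$ there is a conflict graph of interference degree at most $\beta$ on which, with ON/OFF channels and unit weights, no policy has competitive ratio above $\frac12+3e^{-\beta/100}$.

*Proof:* See Appendix D. ∎

With ON/OFF channels, the best gain over $1/2$ thus lies between $e^{-O(\beta\log\beta)}$ and $e^{-\Omega(\beta)}$.

## V. Performance Bounds for Long-Run Delivery Rates

Suppose that the arrivals, lifetimes, and channel states form a stationary ergodic process, with bounded arrivals per slot and bounded lifetimes. The system starts empty. Let $N_\ell(T)$ count the packets delivered on link $\ell$ by slot $T$. A scheduler *supports* a vector $y\ge0$ if
$$\liminf_{T\to\infty}\mathbb E[N_\ell(T)]/T\ge y_\ell\quad\text{for every link }\ell.$$
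Let $\Lambda^*$ be the set of vectors supported by schedulers that know the future.

> **Theorem 5.**
> 1. If $G$ has a $\gamma$-competitive policy, then every $z\in\gamma\Lambda^*$ is supported by an online policy that knows $z$ but not the law of the traffic.
> 2. For every $\varepsilon>0$ there are a conflict graph, static traffic driven by an irreducible finite Markov chain with hidden state, and a vector $y\in\Lambda^*$ with the following property. No online policy supports $\gamma y$ for any $\gamma>1/2+\varepsilon$, even if it knows the law of the traffic.

*Proof:* See Appendix E. ∎

The efficiency ratio of [2], [3] is defined through the stability of deficit queues, while we use mean rates. It is measured against the region of all causal policies, which is contained in $\Lambda^*$. Part 1 therefore applies to that region as well. Part 2 concerns $\Lambda^*$ only. It does not exclude a policy that learns the traffic law and so approaches the smaller causal region.

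## VI. Conclusion

We determined the optimal competitive ratio for scheduling packets with deadlines on general conflict graphs. It equals $1/2$, and Max-Weight attains it. We also showed that bounding either the lifetimes or the interference degree permits a strictly better constant. With ON/OFF channels, we determined the dependence on the interference degree up to a logarithm in the exponent. The exact ratio for primary interference remains open, as does the rate of decay in $\beta$ for static instances.

## Appendix

We use the following consequence of Azuma's inequality, obtained by exposing the values of the permutations one at a time [15]. Let $F$ be a function of $k$ independent uniform permutations of $[n]$. Suppose that swapping two values of one permutation changes $F$ by at most $2$. Then, for $a>0$,
$$\Pr[F-\mathbb EF\ge a]\le e^{-a^2/(8kn)}, \tag{5}$$
and the same bound holds for the lower tail.

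### A. Proof of Lemma 1

*The graph.* Identify the $R$ rounds, in any order, with the points of $\{0,\dots,m-1\}\times\mathbb Z_q$. For $a,s\in\mathbb Z_q$, call $\{(i,a+si):0\le i<m\}$ a *line*. There are $q^2$ lines, each round lies on $q$ of them, and two lines share at most one round.

Let $n=K\tau$. The vertices are the pairs $(\lambda,z)$, where $\lambda$ is a line and $z\in[n]$. For each line $\lambda$ and round $r\in\lambda$, take a permutation $\sigma_{\lambda,r}$ of $[n]$, to be fixed below. The *label* of $(\lambda,z)$ in round $r\in\lambda$ is $\sigma_{\lambda,r}(z)$. The *cell* $C(r,i)$ consists of the $q$ vertices with label $i$ in round $r$. Two distinct vertices are adjacent unless some cell contains both.

Two vertices with different labels in a round $r$ are adjacent. Indeed, distinct vertices on the same line never share a cell, and vertices on different lines through $r$ have no other round in common.

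Each vertex lies in $m$ cells, and two cells share at most one vertex. Let $I$ be an independent set that is contained in no cell. For any cell $C$, pick $v\in I\setminus C$. The $m$ cells through $v$ cover $I$, so $|I\cap C|\le m$. As $I$ is covered by $m$ cells, $|I|\le m^2\le q$. This proves part 1.

*The sequence.* Let $B_1,\dots,B_R$ be independent uniform $\tau$-subsets of $[n]$. A vertex is *withdrawn* after the first round $r$ in which its label belongs to $B_r$. Let $Z_r$ consist of the vertices that have a label in round $r$ and were not withdrawn earlier.

An informed player can pick the sets $C(r,i)\cap Z_r$ for $i\in B_r$. This collects every vertex that is ever withdrawn. A given vertex is withdrawn with probability $1-(1-1/K)^m\ge1-e^{-K}$, which proves part 2.

*Online players.* Every independent subset of $Z_r$ lies in one cell of round $r$. We may thus assume that the player chooses a $\tau$-subset $J_r$ of $[n]$ and picks $C(r,i)\cap Z_r$ for each $i\in J_r$. The score $F(J,B)$ counts the vertices that have a label in $J_r$ in some round $r$, and whose labels in all earlier rounds $s$ lie outside $J_s\cup B_s$.

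Fix the sequences $J$ and $B$, and draw the $q^2m$ permutations independently and uniformly. The mean of $F(J,B)$ is
$$\bar F(J,B)=n\sum_\lambda\sum_{r\in\lambda}\frac1K\prod_{s\in\lambda,\ s<r}\Big(1-\frac{|J_s\cup B_s|}n\Big).$$
A swap affects only two vertices. By (5) and the choice of $q$,
$$\Pr[F\ge\bar F+N/K]\le e^{-q^2n/(8mK^2)}\le e^{-3nR/2}.$$
There are at most $4^{nR}<e^{3nR/2}$ pairs $(J,B)$. We can therefore fix permutations for which $F\le\bar F+N/K$ holds for every pair.

For an online player, $J_s$ is determined by $B_1,\dots,B_{s-1}$ and private randomness. Given these, the factor $1-|J_s\cup B_s|/n$ has mean $(1-1/K)^2$. Successive conditioning gives
$$\mathbb E\bar F\le\frac NK\sum_{i\ge0}(1-1/K)^{2i}=\frac{K}{2K-1}N\le\Big(\frac12+\frac1K\Big)N.$$
This proves part 3. ∎

### B. Proof of Lemma 2

Let $O_t\subseteq A_t$ be the set of packets that the optimal schedule first transmits in slot $t$. The price of a packet $e$ never falls below $w_e\phi(u_e)$. Each set $I_{t,j}$ therefore has price at least $\sum_{e\in O_t}w_e\phi(u_e)$ when it is chosen. Averaging over $j$ and summing over $t$ gives
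$$\sum_e w_e\sum_t\frac1M\sum_{i=0}^{Mx_{e,t}-1}\phi\big(u_e(t)(1-i/M)\big)\ge\sum_{e\in O}w_e\phi(u_e). \tag{6}$$

Fix $e$ and $t$, and write $u=u_e(t)$, $x=x_{e,t}$, and $v_i=u(1-i/M)$. Then
$$\frac1M\phi(v_i)=\frac uM\kappa(v_i)-\frac{ui}{M^2}\kappa(v_i).$$
Since $\kappa$ is affine with slope $\eta$, the first terms sum to $\int_{u(1-x)}^u\kappa+\eta u^2x/(2M)$. Since $\kappa\ge1/2$, the subtracted terms sum to at least $ux^2/4-ux/(4M)$. Hence
$$\frac1M\sum_{i=0}^{Mx-1}\phi(v_i)\le\int_{u(1-x)}^u\kappa-\frac{ux^2}4+\frac{ux}M .$$

Define
$$\Phi(u)=\int_u^1\kappa=(1-u)\Big(1+\frac\eta4(2u-1)\Big).$$
The integrals telescope over $t$, so (6) implies
$$\sum_e w_e\Phi(u_e)\ge\sum_{e\in O}w_e\phi(u_e)+\frac Q4-\frac PM. \tag{7}$$
Direct expansion gives
$$2p_e-\Phi(u_e)+\phi(u_e)=1+\frac\eta4-\frac{3\eta}2p_eu_e,\qquad 2p_e-\Phi(u_e)\ge\frac{p_e}2 .$$
Add $\sum_e w_e(2p_e-\Phi(u_e))$ to both sides of (7). Use the identity for $e\in O$ and the inequality for $e\notin O$. Since $P\le\mathrm{OPT}$ and $\sum_{e\in O}w_ep_eu_e\le W$, inequality (1) follows. ∎

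### C. Proof of Lemma 3

*Part 1.* We may assume that $\Gamma$ is nonempty. Given $f\notin V_t$, the samples $S_s$ with $s<t$ remain independent. A packet $e\in\Gamma$ conflicts with $f$, so
$$\Pr[e\in S_s\mid f\notin S_s]=\frac{x_{e,s}}{1-x_{f,s}}\ge x_{e,s}.$$

Let the packets of $\Gamma$ take turns, in cyclic order, claiming the slots $s<t$. On its turn, $e$ claims an unclaimed slot with the largest $x_{e,s}$, if any slot remains. Let $y_1\ge y_2\ge\cdots$ be the values $x_{e,s}$, $s<t$, padded with zeros. Fewer than $i\beta$ slots are claimed before the $i$th turn of $e$. The values claimed by $e$ therefore sum to at least
$$\sum_{i\ge1}y_{i\beta}\ge\frac1\beta\sum_{i\ge\beta}y_i\ge\frac\rho\beta .$$
Thus $e$ is sampled in one of its own slots with conditional probability at least $1-e^{-\rho/\beta}\ge\rho/(2\beta)$. Different packets own disjoint sets of slots, so these events are conditionally independent. It follows that
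$$\pi_t(f,\Gamma)\ge\Big(\frac\rho{2\beta}\Big)^\beta=(2304\beta^3)^{-\beta}\ge c.$$

*Part 2.* The slots at which $e$ is immature form an initial segment $1,\dots,t^*$. Let $x^*=\max_{s\le t^*}x_{e,s}$. Immaturity at $t^*$ gives
$$Y_e\le\rho+\beta x^*\le2\beta.$$
Moreover, $p_e\ge1-e^{-Y_e}\ge Y_e/(1+Y_e)$. Hence $Y_e\le3\beta p_e$.

If $x^*\le\rho/\beta$, then $Y_e\le2\rho$. Otherwise, let $s\le t^*$ be the first slot with $x_{e,s}>\rho/\beta$. Immaturity at $s$ gives $\sum_{s'<s}x_{e,s'}\le2\rho$, so $u_e(s)\ge1-2\rho\ge1/2$. Then $Q_e\ge\rho^2/(2\beta^2)$, and $Y_e\le2\beta\le4\beta^3Q_e/\rho^2$. ∎

### D. Proof of Theorem 4

Let $K=\lfloor e^{\beta/100}\rfloor\ge12$. Let $b$ be a multiple of $18$, and put $N=b^\beta$. All $o(\cdot)$ terms refer to $b\to\infty$ with $\beta$ fixed.

Two tuples of $[b]^\beta$ *clash* if they agree in some coordinate. A *matching* is a set of tuples no two of which clash. A *random cell* is the matching with the $b$ *rows* $(\sigma_1(i),\dots,\sigma_\beta(i))$, where the $\sigma_j$ are independent uniform permutations of $[b]$.

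Let $C_1,\dots,C_K$ be independent random cells. Consider any fixed product of $\beta$ subsets of $[b]$, each of size at most $\zeta b$. Since permutations sample without replacement,
$$\Pr[\,s\text{ specified rows all lie in the product}\,]\le\zeta^{\beta s}. \tag{8}$$

*Step 1: mixing cells gains little.* Fix $U\subseteq[b]^\beta$ with $|U|=uN$. Let $\nu$ be the largest size of a matching in $U\cap\bigcup_iC_i$. We claim that, uniformly in $U$,
$$\mathbb E\nu\le\big(\max\{u,1/3\}+1/K\big)b+o(b). \tag{9}$$
By enlarging $U$, we may assume that $u\ge1/3$. The following three properties hold with probability $1-o(1)$.

(a) For all $i$, $|U\cap C_i|$ is within $b^{2/3}$ of $ub$, and hence is at least $3b/10$ for large $b$. This follows from (5).

(b) No two sets of $s=b/18$ rows, taken from disjoint groups of cells, together form a matching of size $2s$. To see this, condition on the cells of the first set and apply (8). The failure probability is at most
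$$\binom{Kb}s^2(17/18)^{\beta s}\le\big((18eK)^2(17/18)^\beta\big)^s\le2^{-s},$$
where the last step uses $\beta\ge250$.

(c) For all $i$ and all $s\in[b/K,b/6]$, any $s$ rows of the cells other than $C_i$ clash with at least $s$ tuples of $U\cap C_i$ in total. To see this, condition on a cell $C_i$ that satisfies (a). If the property fails, some $s$ tuples of $U\cap C_i$ include all the clashing ones. The $s$ rows then avoid every coordinate of the remaining tuples of $U\cap C_i$, of which there are at least $2b/15$. By (8), this has probability at most
$$\binom{Kb}s\binom bs(13/15)^{\beta s}\le\big(e^2K^3(13/15)^\beta\big)^s\le2^{-s}.$$
The sum over $i$ and $s$ is $o(1)$.

Assume (a)–(c), and take a matching in $U\cap\bigcup_iC_i$. Assign each of its tuples to one cell that contains it. Let $C_i$ receive the most tuples, and let $s$ be the number assigned elsewhere.

- If $s<b/K$, the matching has at most $|U\cap C_i|+b/K$ tuples.
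- If $b/K\le s\le b/6$, then by (c) at most $|U\cap C_i|-s$ tuples are assigned to $C_i$. The matching has at most $|U\cap C_i|$ tuples.
- If $s>b/6$, the cells split into two groups that each receive at least $b/18$ tuples, contrary to (b). Indeed, if $C_i$ receives that many, take it as one group. Otherwise, add cells to a group until its total first reaches $b/18$. That total is below $b/9$, so more than $b/18$ tuples remain.

Since $\nu\le b$ always holds, (9) follows.

*Step 2: the instance.* Let $T=N$. Each tuple has $T+1$ copies, numbered $0,\dots,T$, and these copies are the links. Two links are adjacent if their tuples clash, which includes copies of the same tuple. Every closed neighborhood is a union of $\beta$ cliques, so the interference degree is at most $\beta$. Each link receives one packet in slot 1, with deadline $T$.

Every tuple has a *current* copy, initially copy $0$. In each slot we draw fresh cells $C_1,\dots,C_K$, and exactly the current copies of their tuples are ON. After the slot we draw $i$ uniformly from $[K]$, and every tuple of $C_i$ advances to its next copy. An offline schedule can transmit the current copies of $C_i$ in each slot, so $\mathrm{OPT}\ge Tb$.

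*Step 3: online policies.* Let $U_t$ be the set of tuples whose current copy is undelivered at the start of slot $t$. Write $u_t=|U_t|/N$. Let $X_t$ be the set of tuples whose current copy is newly delivered in that slot. Then
$$|U_{t+1}|-|U_t|=-|X_t|+|C_i\setminus U_t|+|C_i\cap X_t|.$$

Condition on everything before slot $t$. The mean of $|X_t|$ obeys the bound (9), and the mean of $|C_i\setminus U_t|$ is $(1-u_t)b$. The index $i$ is independent of the cells and of $X_t$. The expected number of pairs of equal rows is at most $K^2b^2/N=o(b)$. Hence the mean of $|C_i\cap X_t|$ is at most $b/K+o(b)$.

Let $\psi(u)=\min\{1/2,3u/2\}$ and $\Psi(u)=\int_0^u\psi$. For all $u\in[0,1]$,
$$(1-\psi(u))\max\{u,1/3\}+\psi(u)(1-u)\le1/2.$$
Indeed, the left side equals $1/2$ for $u\ge1/3$, and equals $1/3+u-3u^2/2$ otherwise. Since $|u_{t+1}-u_t|\le b/N$ and $\psi$ is Lipschitz,
$$N\Psi(u_{t+1})-N\Psi(u_t)\le\psi(u_t)\big(|U_{t+1}|-|U_t|\big)+O(b^2/N).$$
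Combining these estimates gives
$$\mathbb E\big[\,|X_t|+N\Psi(u_{t+1})-N\Psi(u_t)\big]\le(1/2+1/K)b+o(b).$$
Sum over $t$, and use $0\le\Psi\le1/2$ and $N=T$. For large $b$ we obtain $\mathbb E[\mathrm{ALG}]\le(1/2+2/K)Tb$. Finally, $2/K\le3e^{-\beta/100}$. ∎

### E. Proof of Theorem 5

*Part 1.* We use deficits as weights, as in [4], [5], together with Blackwell's approachability argument [16].

For a vector $d\ge0$, give every packet of link $\ell$ the weight $d_\ell$. Let $h_k(d)$ be the optimum over slots $1,\dots,k$ for the packets that arrive in these slots. This optimum is superadditive over consecutive intervals and is $O(k)$. By Kingman's theorem [17], such a process over a stationary ergodic sequence, divided by $k$, converges in $L^1$ to a constant. Call this constant $h(d)$.

The functions $h_k/k$ are positively homogeneous and uniformly Lipschitz. A finite net argument therefore gives
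$$\delta_k:=\mathbb E\sup_{d\ge0,\ \|d\|=1}|h_k(d)/k-h(d)|\to0,$$
where $\|\cdot\|$ is the Euclidean norm. Every $y\in\Lambda^*$ satisfies $\langle d,y\rangle\le h(d)$, and so $\langle d,z\rangle\le\gamma h(d)$.

Divide time into frames, with $k$ slots in frame $k$. Let $n(k)$ be the vector of deliveries in frame $k$, and define
$$d(k)=\Big(\sum_{j\le k}\big(jz-n(j)\big)\Big)^+.$$
In frame $k$, run the competitive policy with fresh randomness on the packets that arrive in that frame. Use the weights $d(k-1)$, and truncate deadlines at the end of the frame.

Given the traffic and the earlier random choices, the instance of frame $k$ is fixed, so the competitive guarantee applies. Stationarity and the deterministic bound $\|d(k-1)\|=O(k^2)$ then give
$$\mathbb E\langle d(k-1),\,kz-n(k)\rangle\le O(k^3\delta_k).$$
We also have $\|d(k)\|\le\|d(k-1)+kz-n(k)\|$ and $\|kz-n(k)\|=O(k)$. Therefore
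$$\mathbb E\|d(k)\|^2\le\mathbb E\|d(k-1)\|^2+o(k^3),$$
and $\mathbb E\|d(k)\|=o(k^2)$. The first $k$ frames contain $\Theta(k^2)$ slots, while the next frame contains only $k+1$. Hence the policy supports $z$.

*Part 2.* Repeat independent copies of the instance of Theorem 1 back to back, with a uniformly random initial phase. The current copy and the position within it form a stationary irreducible Markov chain on a finite set. Let $y$ be the vector of expected deliveries per slot when each copy is scheduled optimally. Then $y\in\Lambda^*$.

Within any complete copy, the phase and the earlier copies are independent side information. By Theorem 1, the long-run total delivery rate of an online policy is at most $(1/2+\varepsilon)\sum_\ell y_\ell$. It therefore cannot support $\gamma y$ for $\gamma>1/2+\varepsilon$. ∎
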